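# Simple characters in GL(*n*) and their cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field. We give a short proof of the theorem of Bushnell and Henniart that two simple characters in $\mathrm{GL}_n(F)$ intertwine exactly when they are endo-equivalent. The proof uses no representation theory and assumes nothing about endo-equivalence beyond its definition. By a separate argument, without covers or the classification of cuspidal representations, we show that every simple character is a type.

---

Let $F$ be a non-Archimedean local field and put $G=\mathrm{GL}_n(F)$. A simple character in $G$, in the sense of [5], is attached to a hereditary order. It can be transferred to other orders, in matrix algebras of other sizes. Two simple characters are *endo-equivalent* [3] if they admit transfers, to one and the same order, which intertwine. Bushnell and Henniart [4] showed that, within a single group, the auxiliary order is unnecessary.

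**Intertwining Theorem.** *Two simple characters in $G$, attached to arbitrary hereditary orders, intertwine in $G$ precisely when they are endo-equivalent.*

They deduce this from a second result. Let $\mathcal B(G)$ be the set of inertial classes of cuspidal data in $G$. For a finite subset $\mathfrak S$ of $\mathcal B(G)$, a character of a compact open subgroup is an *$\mathfrak S$-type* [6] if the irreducible smooth complex representations containing it are exactly those with inertial support in $\mathfrak S$.

**Type Theorem.** *For every simple character $\theta$ in $G$, there is a finite set $\mathfrak S_\theta\subset\mathcal B(G)$ such that $\theta$ is an $\mathfrak S_\theta$-type.*

The proofs in [4] call on $\beta$-extensions, the classification of cuspidal representations and the semisimple types of [7]. We prove the two theorems independently of each other, from the basic properties of simple characters recalled in §1.

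A simple character has a smallest transfer, which we call its *core*. We show that intertwining and endo-equivalence both amount to having the same core. The main observation is that the intertwining set of a character, once closed up in the matrix algebra, contains singular elements whose images reveal the core (Proposition 1). A similar passage to the limit gives the Type Theorem (Proposition 2).

One step is borrowed. To reach a common order we use a direct sum of shifted lattice chains. This is the $\dagger$-construction of Broussous, Sécherre and Stevens [2]. It was applied to characters on different lattice sequences by Kurinczuk and Stevens [10] and by Skodlerack [13], whose treatment is the closest to ours; see also [9]. The arguments of [4] and [13] need two further theorems: that transfer preserves intertwining ([3] 8.7, [2] Theorem 1.11), and that the invariants of the underlying field extensions agree ([3] 8.11, [13] Corollary 5.31). We need neither. The few lines of Proposition 1 replace both, and the first comes out as a consequence.

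## 1. Background on simple characters

Let $V$ be a finite-dimensional $F$-vector space, $A=\mathrm{End}_F(V)$ and $G=\mathrm{Aut}_F(V)$. Fix a character $\psi$ of $F$ which is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. Let $\mathfrak a$ be a hereditary order in $A$, with radical $\mathfrak p$ and lattice chain $(L_k)_{k\in\mathbb Z}$.

Let $[\mathfrak a,\beta]=[\mathfrak a,l,0,\beta]$ be a simple stratum in $A$. Thus $E=F[\beta]$ is a field, $\mathfrak a$ is $E$-pure (normalized by $E^\times$), and $\beta\mathfrak a=\mathfrak p^{-l}$ with $l\ge1$. Put $B=\mathrm{End}_E(V)$. The stratum defines compact open subgroups $H=H^1(\beta,\mathfrak a)$ and $J^1=J^1(\beta,\mathfrak a)$, and a set $\mathcal C(\mathfrak a,\beta)$ of *simple characters* of $H$ ([5] 3.1, 3.2). Each of them restricts to $1+x\mapsto\psi(\operatorname{tr}\beta x)$ on $1+\mathfrak p^l$.

We include the *trivial* simple characters by allowing $\beta=0$ and $l=0$. In that case $E=F$, $H=J^1=1+\mathfrak p$ and $\mathcal C(\mathfrak a,0)=\{1\}$.

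If $V'$ is another $E$-space and $\mathfrak a'$ is an $E$-pure hereditary order in $\mathrm{End}_F(V')$, there is a *transfer* bijection $\mathcal C(\mathfrak a,\beta)\to\mathcal C(\mathfrak a',\beta)$ ([5] 3.6). Transfer is transitive and compatible with isomorphisms of the data. Characters $\theta_i\in\mathcal C(\mathfrak a_i,\beta_i)$, $i=1,2$, are *endo-equivalent* if there is a hereditary order, pure for embeddings of both fields $F[\beta_i]$, such that the transfers of $\theta_1$ and $\theta_2$ to it intertwine. Here, two characters *intertwine* if one agrees with a conjugate of the other on the intersection of their domains.

A decomposition $V=\bigoplus_jV_j$ into $E$-subspaces is *adapted* if $L_k=\bigoplus_j(L_k\cap V_j)$ for all $k$. Its stabilizer $M=\prod_j\mathrm{Aut}_F(V_j)$ is then an *adapted Levi subgroup*. By the Iwasawa decomposition of $B^\times$, every flag of $E$-subspaces is split by some adapted decomposition into $E$-lines.

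Let $P=MN$ be a parabolic subgroup of $G$, with opposite $MN^-$. A character of a compact open subgroup $K$ is *decomposed* relative to $(M,P)$ if
$$K=(K\cap N^-)(K\cap M)(K\cap N)$$
and the character is trivial on the two outer factors.

We rely on three facts. In the first two, which are obvious for trivial characters, $\theta\in\mathcal C(\mathfrak a,\beta)$.

**Intertwining formula** ([5] (3.3.1), (3.3.2)). *The group $J^1$ normalizes $\theta$, and the set of elements of $G$ intertwining $\theta$ with itself is $J^1B^\times J^1$.*

**Restriction to blocks** ([7] §5, [11] Théorème 2.17). *Let $V=\bigoplus_jV_j$ be adapted, with stabilizer $M$, and put $H_{(j)}=H\cap\mathrm{Aut}_F(V_j)$.*

1. *The character $\theta$ is decomposed relative to $(M,P)$, for every parabolic subgroup $P$ with Levi component $M$, and $H\cap M=\prod_jH_{(j)}$.*
2. *Suppose, for a given $j$, that the indices at which $k\mapsto L_k\cap V_j$ jumps form an arithmetic progression. Then $\theta|H_{(j)}$ is the transfer of $\theta$ to the order $\mathfrak a\cap\mathrm{End}_F(V_j)$.*

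The sources identify $\theta|H_{(j)}$ with the transfer of $\theta$ to the lattice sequence $k\mapsto L_k\cap V_j$. Under the hypothesis of (2), that sequence is an affine reindexing of a lattice chain, and such reindexing does not change simple characters ([2] §2). The hypothesis always holds when $V_j$ is an $E$-line.

**Intertwining implies conjugacy** ([5] (3.5.11)). *If two simple characters attached to the same order $\mathfrak a$ intertwine in $G$, they are conjugate under $\mathfrak a^\times$.*

In [5], the two strata are non-trivial and have the same level $l$. Equality of the levels is automatic, even when trivial characters are allowed. Indeed, suppose $\theta_i\in\mathcal C(\mathfrak a,\beta_i)$ intertwine and $l=l_1>l_2$. Since $\theta_2$ is trivial on $1+\mathfrak p^l$, there is $g\in G$ such that $\psi(\operatorname{tr}\beta_1x)=1$ for all $x\in\mathfrak p^l\cap g\mathfrak p^lg^{-1}$. By duality, the set $\beta_1+\mathfrak p^{1-l}=\beta_1(1+\mathfrak p)$ meets $g\mathfrak p^{1-l}g^{-1}=g\beta_1\mathfrak p\,g^{-1}$. This is impossible, as one sees from the valuations of determinants.

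In particular, the trivial simple characters are endo-equivalent to each other and to nothing else. This agrees with the convention of [4].

## 2. The core

Call characters of subgroups of $\mathrm{Aut}_F(V_1)$ and $\mathrm{Aut}_F(V_2)$ *isomorphic* if some $F$-isomorphism $V_1\to V_2$ carries the one, with its domain, to the other.

**Definition.** The *core* of $\theta\in\mathcal C(\mathfrak a,\beta)$ is the isomorphism class of its transfer to the unique $E$-pure hereditary order in $\mathrm{End}_F(E)$.

By transitivity, $\theta$ and its transfers have the same core. On the face of it, the core depends on $\beta$. We show that it does not.

For an $F$-subspace $W$ of $V$, put $G_W=\{g\in G:(g-1)V\subset W\}$.

**Lemma 1.** *Let $\theta\in\mathcal C(\mathfrak a,\beta)$ and let $W$ be any $E$-line in $V$. The formula*
$$\theta_W(h|_W)=\theta(h),\qquad h\in H\cap G_W,$$
*defines a character $\theta_W$ of a subgroup of $\mathrm{Aut}_F(W)$, and $\theta_W$ represents the core of $\theta$.*

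*Proof.* Choose an adapted decomposition $V=W\oplus W'$, with stabilizer $M$, and let $P=MN$ be the stabilizer of $W$. Then $G_W=\mathrm{Aut}_F(W)\,N$. Factorization in $N^-MN$ is unique, so
$$H\cap G_W=(H\cap\mathrm{Aut}_F(W))\,(H\cap N).$$
The character $\theta$ is trivial on the second factor. On the first it represents the core, by restriction to blocks. ∎

The point is that $\theta_W$ is defined by $\theta$ and the subspace $W$ alone.

**Proposition 1.** *If $\theta$ belongs to both $\mathcal C(\mathfrak a,\beta_1)$ and $\mathcal C(\mathfrak a,\beta_2)$, its cores relative to $\beta_1$ and $\beta_2$ are the same.*

*Proof.* Write $E_i$, $B_i$, $J^1_i$ for the objects attached to $\beta_i$. The elements of $B_2^\times$ intertwine $\theta$, so $B_2^\times\subset J^1_1B_1J^1_1$. The latter set is closed in $A$, because $J_1^1$ is compact, and $B_2^\times$ is dense in $B_2$. Therefore
$$B_2\subset J^1_1\,B_1\,J^1_1 .$$

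Take $x\in B_2$ whose image is an $E_2$-line $W_2$, and write $x=jyj'$ with $y\in B_1$ and $j,j'\in J_1^1$. Then $W_2=jW_1$, where $W_1=yV$ is an $E_1$-subspace. Hence $[E_1:F]$ divides $[E_2:F]$. By symmetry the degrees are equal, so $W_1$ is an $E_1$-line.

As $j$ normalizes $\theta$, it carries $\theta_{W_1}$ to $\theta_{W_2}$. Lemma 1 finishes the proof. ∎

## 3. The Intertwining Theorem

We use a standard remark.

**Lemma 2.** *For $i=1,2$, let $\chi_i$ be a character of $K_i$, decomposed relative to $(M,P)$. If $\chi_1$ and $\chi_2$ agree on $K_1\cap K_2\cap M$, they agree on $K_1\cap K_2$.*

*Proof.* An element $h\in K_1\cap K_2$ has only one factorization $h=n^-mn$ in $N^-MN$. Its factors therefore lie in both groups, and $\chi_1(h)=\chi_1(m)=\chi_2(m)=\chi_2(h)$. ∎

The Intertwining Theorem is part of the following statement.

**Theorem 1.** *For $i=1,2$, let $\theta_i\in\mathcal C(\mathfrak a_i,\beta_i)$ be a simple character in $G=\mathrm{Aut}_F(V)$. The following conditions are equivalent:*

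1. *$\theta_1$ and $\theta_2$ intertwine in $G$;*
2. *$\theta_1$ and $\theta_2$ are endo-equivalent;*
3. *$\theta_1$ and $\theta_2$ have the same core.*

*Proof.* Put $E_i=F[\beta_i]$ and $n=\dim_FV$, and let $H_i$ be the domain of $\theta_i$.

$(1)\Rightarrow(2)$. After conjugating $\theta_2$, we may assume that the two characters agree on $H_1\cap H_2$. Let $(L^i_k)$ be the lattice chain of $\mathfrak a_i$ and $e_i$ its period. Put $t=e_1e_2$ and $c_i=t/e_i$. In $V^\dagger=V^{\oplus t}$, on which $E_i$ acts diagonally, set
$$L^{i\dagger}_k=\bigoplus_{j=0}^{t-1}L^i_{\lfloor(k+j)/c_i\rfloor},\qquad k\in\mathbb Z .$$
The lengths of the $t$ summands of $L^{i\dagger}_k/L^{i\dagger}_{k+1}$ add up to the length of a quotient $L^i_s/L^i_{s+e_i}$, which is $n$. So $(L_k^{i\dagger})$ is a lattice chain of period $t$, with all successive quotients of length $n$. It defines an $E_i$-pure hereditary order $\mathfrak a_i^\dagger$. Since $t$ and $n$ do not depend on $i$, the orders $\mathfrak a_1^\dagger$ and $\mathfrak a_2^\dagger$ are conjugate in $\mathrm{Aut}_F(V^\dagger)$.

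Let $\theta_i^\dagger$ be the transfer of $\theta_i$ to $\mathfrak a_i^\dagger$. The decomposition $V^\dagger=V^{\oplus t}$ is adapted for both characters, and the jumps in each summand form an arithmetic progression of difference $c_i$. So $\theta_i^\dagger$ is decomposed relative to $M=G^t$, and its restriction to $M$ is the character $\theta_i^{\otimes t}$ of $H_i^t$. By Lemma 2, $\theta_1^\dagger$ and $\theta_2^\dagger$ intertwine. Conjugating $\mathfrak a_2^\dagger$ to $\mathfrak a_1^\dagger$, along with the embedding of $E_2$, we obtain intertwining transfers to a single order.

$(2)\Rightarrow(3)$. Take transfers $\theta_1'$, $\theta_2'$ to a common order which intertwine. They are conjugate under the unit group of that order. After conjugating the embedding of $E_2$, we have $\theta_1'=\theta_2'$. By Proposition 1, they have the same core, and hence so do $\theta_1$ and $\theta_2$.

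$(3)\Rightarrow(1)$. For each $i$, choose a decomposition $V=\bigoplus_jW_j^i$ into $E_i$-lines, adapted for $\theta_i$. The restriction of $\theta_i$ to $H_i\cap\mathrm{Aut}_F(W^i_j)$ represents the common core. So all these lines have the same $F$-dimension, and there are $F$-isomorphisms $g_j:W^2_j\to W^1_j$ matching the restrictions. Conjugate $\theta_2$ by $\bigoplus_jg_j\in G$. The two characters are now decomposed relative to the same pair $(M,P)$ and have the same restriction to $M$. They intertwine, by Lemma 2. ∎

Having the same core is plainly transitive, so we recover Corollary 2 of [4].

**Corollary 1.** *Intertwining is an equivalence relation on the set of simple characters in $G$.*

*Remark 1.* The proof of $(2)\Rightarrow(3)$ does not require $\theta_1$ and $\theta_2$ to lie in the same group. Combined with $(3)\Rightarrow(1)$, it shows that if two simple characters are endo-equivalent, then *any* transfers of them to a common group intertwine. This contains Theorem 8.7 of [3] for the characters considered here.

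## 4. Jacquet modules

Let $\pi$ be a smooth representation of $G$. If $\chi$ is a character of a compact open subgroup, we write $\pi^\chi$ for the $\chi$-eigenspace and $e_\chi$ for the canonical projection onto it.

Let $P=MN$ be a parabolic subgroup. Let $M$ be the stabilizer of $V=V_1\oplus\dots\oplus V_r$, numbered so that $P$ is the stabilizer of the flag $V_1\subset V_1\oplus V_2\subset\cdots$. Let $z$ act on $V_j$ as $\varpi^{-j}$, where $\varpi$ is a prime element of $F$. Thus $z$ is central in $M$, and conjugation by $z^{-1}$ contracts $N^-$. We write $v\mapsto\bar v$ for the map from $\pi$ to its unnormalized Jacquet module $\pi_N$.

The next lemma is Jacquet's classical computation (cf. [8] §3.3).

**Lemma 3.** *Let $\chi$ be a character of $K$, decomposed relative to $(M,P)$. Let $v\in\pi$ transform by $\chi$ under $K\cap M$, and suppose that $\bar v\ne0$. Then $e_\chi\pi(z^k)v\neq0$ for all large $k$. In particular, if $\pi_N$ contains $\chi|K\cap M$, then $\pi$ contains $\chi$.*

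*Proof.* For large $k$, the vector $\pi(z^k)v$ is fixed by $K\cap N^-$. It also transforms by $\chi$ under $K\cap M$. So $e_\chi$ acts on it by averaging over $K\cap N$, and the image of the result in $\pi_N$ is $\pi_N(z^k)\bar v\ne0$. For the last assertion, an eigenvector of the compact group $K\cap M$ in $\pi_N$ lifts to one in $\pi$. ∎

From now on, fix $\theta\in\mathcal C(\mathfrak a,\beta)$. For an adapted Levi subgroup $M$, put $\theta_M=\theta|H\cap M$.

**Proposition 2.** *Let $\pi$ be an irreducible smooth representation of $G$ containing $\theta$, and let $P=MN$ be a parabolic subgroup with $\pi_N\neq0$. Then $P$ has a conjugate $P'=M'N'$ such that $M'$ is adapted and $\pi_{N'}$ contains $\theta_{M'}$.*

*Proof.* Take a non-zero $v\in\pi^\theta$. Its translates span $\pi$, so after conjugating $P$ we may assume that $\bar v\ne0$.

Apply Lemma 3 to the trivial character of a small congruence subgroup $K$, which fixes $v$ and is decomposed relative to $(M,P)$. For all large $k$, the vector $\pi(z^k)v$ has non-zero projection to the finite-dimensional space of $K$-fixed vectors. Hence there is a smooth linear form $\lambda$ with $\lambda(\pi(z^k)v)\ne0$ for infinitely many $k$.

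Choose a non-zero linear form $\mu$ with $\mu=\mu\circ e_\theta$. The contragredient of $\pi$ is irreducible, so $\lambda$ is a finite linear combination of translates of $\mu$. Thus there is $x\in G$ such that $\mu(\pi(xz^k)v)\ne0$ for infinitely many $k$.

For these $k$ we have $e_\theta\pi(xz^k)e_\theta\neq0$, so $xz^k$ intertwines $\theta$. Write $xz^k=i_kb_kj_k$, with $i_k,j_k\in J^1$ and $b_k\in B^\times$. Since $b_k$ commutes with $\beta$,
$$z^k\,(j_k^{-1}\beta j_k)\,z^{-k}=x^{-1}i_k\,\beta\,i_k^{-1}x .$$
The right-hand side is bounded as $k$ varies. Conjugation by $z^k$ multiplies $\mathrm{Hom}(V_a,V_b)$ by $\varpi^{k(a-b)}$. So the components of $j_k^{-1}\beta j_k$ in the spaces $\mathrm{Hom}(V_a,V_b)$, $a<b$, tend to zero. If $j\in J^1$ is a limit point of the $j_k$, it follows that $j^{-1}\beta j$ preserves the flag of $P$.

The flag of $P'=jPj^{-1}$ therefore consists of $E$-subspaces, and $P'$ has an adapted Levi component $M'$. The vector $\pi(j)v$ lies in $\pi^\theta$ and has non-zero image in $\pi_{N'}$, where $N'=jNj^{-1}$. That image transforms by $\theta_{M'}$. ∎

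*Remark 2.* The argument extends the classical one which relates cuspidality to the support of matrix coefficients. Related compatibilities with parabolic functors, for maximal simple characters, are obtained by other means in [12].

## 5. The Type Theorem

Let $\mathfrak S_\theta$ be the set of inertial classes of pairs $(M,\sigma)$, where $M$ is an adapted Levi subgroup and $\sigma$ is an irreducible cuspidal representation of $M$ containing $\theta_M$.

**Theorem 2.** *The set $\mathfrak S_\theta$ is finite, and $\theta$ is an $\mathfrak S_\theta$-type in $G$.*

*Proof.* Let $\pi$ be an irreducible smooth representation of $G$. Suppose that it contains $\theta$, and take $P=MN$ minimal among the parabolic subgroups with $\pi_N\ne0$. Then $\pi_N$ has finite length, and each of its irreducible subquotients is cuspidal and represents the inertial support of $\pi$. By Proposition 2, we may assume that $M$ is adapted and that $\pi_N$ contains $\theta_M$. One of the subquotients then contains $\theta_M$, so the inertial support of $\pi$ lies in $\mathfrak S_\theta$.

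Conversely, let the inertial support of $\pi$ be the class of $(M,\sigma)$, with $M$ adapted and $\sigma$ containing $\theta_M$. For some parabolic subgroup $P=MN$ with Levi component $M$, the representation $\pi$ embeds in one induced from an unramified twist of $\sigma$. By Frobenius reciprocity, $\pi_N$ has such a twist as a quotient, and so contains $\theta_M$. Since $\theta$ is decomposed relative to $(M,P)$, Lemma 3 shows that $\pi$ contains $\theta$.

Every class in $\mathfrak S_\theta$ is thus the inertial support of an irreducible quotient of $c\text{-}\mathrm{Ind}_H^G\,\theta$. This representation is generated by one vector, so it has a non-zero component in only finitely many blocks of the Bernstein decomposition [1]. Hence $\mathfrak S_\theta$ is finite. ∎

*Remark 3.* Theorem 3 of [4] also describes $\mathfrak S_\theta$ in another way, by block sizes and the endo-classes of the cuspidal factors. That description draws on the classification of cuspidal representations. We neither use it nor reprove it.
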